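# Mean-flow binding of Galilean-transformed solitons and suppression of supercontinuum generation in deep water

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a suitable Galilean velocity, a Galilean-transformed envelope soliton launches a Satsuma–Yajima two-soliton in deep water. This state has no binding energy in the nonlinear Schrödinger equation (NLSE). Higher-order effects of size $\varepsilon$, proportional to the steepness, are therefore expected to split it over a scaled distance $1/\varepsilon$. In this paper, we prove that the wave-induced mean flow prevents this fission. In the modified NLSE, the envelope stays within $\varepsilon^{1/2-\gamma}$ of the two-soliton orbit, for any small $\gamma>0$, over a distance of order $\varepsilon^{-1}\log(1/\varepsilon)$. Its spectrum recurs throughout, so no supercontinuum forms. The two solitons start to separate at an explicit speed, are pulled back, and oscillate with amplitude and frequency of order $\sqrt\varepsilon$. Without the mean-flow term, their separation becomes of order one within a distance $1/\varepsilon$.

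## 1. Introduction

The NLSE governs narrowband wave groups on deep water and is integrable [1]. An integer multiple $N$ of its envelope soliton evolves as a periodic state of $N$ solitons [2]. In optics, weak higher-order terms give these solitons different speeds and cause fission [3], and fission followed by a supercontinuum has also been observed in a wave tank [4]. He et al. [5] showed that the Galilean transformation (GT) of an envelope soliton produces exactly such multi-soliton boundary data at special Galilean velocities (GVs). They reproduced their measurements with the modified NLSE (MNLSE) [6]. Their Euler simulations show several recurrence cycles at low order, and fission in a case of order four. Long-lived soliton pairs also appear in other simulations [7,8]. Gelash et al. [8] tracked their eigenvalues with a numerically evaluated perturbation theory and raised the question of which soliton parameters give recurrent pairs.

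In this work, we turn the correspondence of [5] for $N=2$ from an identity at the wave maker into a theorem about propagation. It holds beyond the classical fission distance, and it identifies the mean flow as the cause of the recurrence. The closest earlier analysis is that of Besley, Miller and Akhmediev [9]. They formally derived Newton's equations for bound solitons under local perturbations, on distances $\varepsilon^{-1/2}$, and evaluated the force numerically for a quintic term. We use their idea of averaging over the relative phase, together with the Bäcklund coordinates of Koch and Tataru [10]. The new steps are a proof that the nonlocal mean-flow force is restoring, and a control of the radiation beyond the distance $1/\varepsilon$.

## 2. Constructing Galilean solitons in the MNLSE

For a carrier of frequency $\omega$ and wavenumber $k=\omega^2/g$, the time-like MNLSE for the envelope of the surface elevation reads [6,11]

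$$
i\Big(\psi_X+\frac{\psi_T}{c_g}\Big)-\frac{k}{\omega^2}\psi_{TT}-k^3|\psi|^2\psi
=\frac{k^3}{\omega}\Big[i\big(8|\psi|^2\psi_T+2\psi^2\bar\psi_T\big)-2\psi\,|\partial_T|\,|\psi|^2\Big]. \tag{1}
$$

Here $c_g=\omega/2k$, and $|\partial_T|$ multiplies each Fourier mode by the modulus of its frequency. The last term is the mean flow.

Take a soliton of amplitude $a$ and steepness $\alpha=ak$, and apply a GT with GV $c$. By [5], its boundary signal is $R$ times that of a soliton with parameters

$$
\omega'=R^{1/3}\omega,\qquad a'=a/R,\qquad \alpha'=a'k'=R^{-1/3}\alpha,\qquad R=\Big(1+\tfrac{\sqrt2}{4}c\alpha\Big)^3 .
$$

The case $R=2$ is $c\alpha\approx0.735$. We write Eq. (1) about the shifted carrier $\omega'$ and set

$$
\psi=a'\bar u,\qquad x=k'\alpha'^2X,\qquad t=\frac{\alpha'\omega'}{\sqrt2}\Big(T-\frac X{c_g'}\Big),\qquad \varepsilon=\sqrt2\,\alpha' .
$$

With $\rho=|u|^2$, this gives

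$$
iu_x+\tfrac12u_{tt}+\rho u=\varepsilon\big[i(4\rho u_t+u^2\bar u_t)+u|\partial_t|\rho\big], \tag{2}
$$

and the Galilean soliton is $u(0,t)=R\operatorname{sech}t$.

Following [12], we put $u=q\exp(i\varepsilon\int_{-\infty}^t\rho)$. Then

$$
iq_x+\tfrac12q_{tt}+\rho q=\varepsilon\big[3i\rho q_t+q|\partial_t|\rho-\varepsilon\rho^2q\big]. \tag{3}
$$

This is $iq_x=\delta(H_0+\varepsilon K)/\delta\bar q$, where $J=\operatorname{Im}(\bar qq_t)$ and

$$
H_0=\frac12\int(|q_t|^2-\rho^2)\,dt,\qquad
K=\int\Big(-\frac32\rho J+\frac12\rho|\partial_t|\rho-\frac\varepsilon3\rho^3\Big)dt .
$$

Both $M=\int\rho$ and $H_0+\varepsilon K$ are conserved. Solutions with $H^3$ data are global for small $\varepsilon$, as shown in the Appendix.

Let $\mathcal O$ be the NLSE orbit of $2\operatorname{sech}t$, including its translates and phase rotations. Let $y$ be the separation of the two solitons, defined from the scattering data of $q$ in Section 3. Write $\ell=\log(1/\varepsilon)$.

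**Theorem.** *There is a constant $\Omega$, with $0.85<\Omega<1.21$, such that the following holds for sufficiently small $\varepsilon$.*

*(a) Fix $\gamma\in(0,1/4)$ and $A>0$. Let $|R-2|\le\sqrt\varepsilon$, and let $u(0)\in H^3$ satisfy $\|u(0)-R\operatorname{sech}\|_{H^1}\le A\varepsilon$. Then, for some $c_\gamma>0$ independent of $\varepsilon$,*

$$
\operatorname{dist}_{H^1}(u(x),\mathcal O)\le\varepsilon^{1/2-\gamma}\qquad\text{for }0\le x\le c_\gamma\,\varepsilon^{-1}\ell .
$$

*Every interval of length 2 in this range contains a point at which $u$ is this close to $2\operatorname{sech}t$, up to translation and phase.*

*(b) If $u(0)=2\operatorname{sech}t$, then for $0\le x\le1/\varepsilon$*

$$
y(x)=-\frac{116}{15}\,\frac{\sqrt\varepsilon}{\Omega}\,\sin(\Omega\sqrt\varepsilon\,x)+O(\varepsilon+\varepsilon^{3/2}\ell^3x).
$$

*(c) If the mean-flow term is deleted from Eq. (2), the same datum gives*

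$$
y(x)=-\frac{116}{15}\,\varepsilon x+O(\varepsilon+\varepsilon^2x^2)
$$

*for $0\le x\le c_0/\varepsilon$, with a constant $c_0>0$.*

## 3. Soliton and radiation coordinates

A two-soliton $S(p)$ has Zakharov–Shabat eigenvalues $\lambda_j=(-v_j+i\eta_j)/2$ and norming constants $\beta_j=-\exp(-2i\lambda_jy_j-i\theta_j)$, for $j=1,2$. We use the parameters

$$
p=(m_j,\theta_j,P_j,y_j),\qquad m_j=2\eta_j,\quad P_j=m_jv_j,\qquad y=y_1-y_2,\quad\theta=\theta_1-\theta_2 .
$$

The orbit $\mathcal O$ is given by $m=(6,2)$, $P=0$, $y=0$. We work with $(m,P)$ near these values and $|y|\le1$, a compact set modulo translation. Two known facts are needed.

**(i) Soliton addition [10].** Let $w$ be small, with Jost solutions $\Phi^\mp$ normalized at $t=\mp\infty$. The Bäcklund transformation with seeds $\Phi^-(\lambda_j)-\beta_j\Phi^+(\lambda_j)$ defines a map $q=\mathcal B(w,p)$ with $\mathcal B(0,p)=S(p)$. It is a smooth local diffeomorphism in $L^2$ and in $H^1$, and it commutes with translations and phase rotations. Under the NLSE, $w$ solves the NLSE and $p$ moves as on the soliton manifold. The polynomial conserved quantities are additive. In particular,

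$$
M(q)=M(w)+m_1+m_2,\qquad H_0(q)=H_0(w)+h_0,\qquad h_0=\sum_j\Big(\frac{P_j^2}{2m_j}-\frac{m_j^3}{24}\Big). \tag{4}
$$

**(ii) Canonical structure [13].** The discrete scattering data are canonical and Poisson commute with the continuous data. Hence, at $q=S(p)$, a Hamiltonian $F$ changes $p$ at the rate $X_f$, where $f=F\circ S$ and $X_f$ stands for

$$
y_j'=\partial_{P_j}f,\qquad P_j'=-\partial_{y_j}f,\qquad \theta_j'=-\partial_{m_j}f,\qquad m_j'=\partial_{\theta_j}f .
$$

Write $q(x)=\mathcal B(w(x),p(x))$, $\delta=\|w\|_{H^1}$, $\mathcal K=K\circ S$ and $\langle f,g\rangle=\operatorname{Re}\int\bar fg$. A *localized profile* is a function $g(p,t)$ that is smooth in $p$, with values in $L^1\cap L^2$, and transforms like $q$ under translations and phase rotations. The letter $g$ will denote different such profiles.

**Lemma 1.** *For small $\delta$,*

$$
w_x=i\big(\tfrac12w_{tt}+|w|^2w\big)+\varepsilon g_0+O_{L^2}(\varepsilon\delta),\qquad
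p'=X_{h_0+\varepsilon\mathcal K}+\varepsilon\langle g,w\rangle+O(\varepsilon\delta^2), \tag{5}
$$

*where $g_0$ and the components of $g$ are localized profiles.*

*Proof.* The perturbing vector field $\mathcal P=-i\,\delta K/\delta\bar q$ is a polynomial map from $H^1$ to $L^2$. By (i), it adds $\varepsilon(G,F)$ to the equations for $(w,p)$, where

$$
D\mathcal B(w,p)(G,F)=\mathcal P(\mathcal B(w,p)). \tag{6}
$$

Thus $(G,F)$ is smooth from $H^1$ to $L^2\times\mathbb R^8$. Taylor expansion in $w$ and (ii) give Eq. (5). It remains to prove localization, for which we may take $y_2=0$.

The difference $\mathcal B-w$ is a pointwise smooth function of the directions of the two seeds. Its derivatives with respect to $\chi^\mp=e^{\pm i\lambda t}\Phi^\mp$ are bounded uniformly in $t$. The vector $\chi^-$ satisfies

$$
\chi_1=1+\int_{-\infty}^tw\chi_2\,ds,\qquad \chi_2=-\int_{-\infty}^te^{2i\lambda(t-s)}\bar w\chi_1\,ds,
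$$

and $\chi^+$ satisfies the mirror system. So $D_w\mathcal B(0,p)$ is the identity plus an operator whose kernel decays exponentially in $|t-s|$.

Let $L^2_\kappa=e^{-\kappa|t|}L^2$. Conjugation by the weight changes the isomorphism $D\mathcal B(0,p)$ by $O(\kappa)$ in norm. It is therefore an isomorphism $L^2_\kappa\times\mathbb R^8\to L^2_\kappa$ for small $|\kappa|$, smooth in $p$. Since $\mathcal P(S)$ decays exponentially, $g_0=G(0,p)$ lies in $L^2_\kappa\subset L^1$ for some $\kappa>0$.

Now differentiate Eq. (6) at $w=0$ in a direction $f$:

$$
D_wF\,f=dp(S)\Big[D\mathcal P(S)\,D_w\mathcal B\,f-D^2\mathcal B\big((f,0),(g_0,F)\big)\Big].
$$

By (ii), the gradients of $p$ at $S$ are combinations of the $i\partial_pS$, so they are smooth and decay exponentially. After the derivatives in $D\mathcal P$ are moved onto them, the first term is bounded for $f\in L^2_{-\kappa}$. The same holds for the second term, because the second variations of $\chi^\mp$ are bounded by $C\|f\|_{L^2_{-\kappa}}\|g_0\|_{L^2_\kappa}$. By duality, $g\in L^2_\kappa$, smoothly in $p$. ∎

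## 4. The mean-flow potential

An overbar on a function of $p$ denotes its average over $\theta$. Complex conjugation of $q$ reverses $J$, $P$ and $\theta$. So $\int\rho J$ averages to zero at $P=0$, and there

$$
\bar{\mathcal K}=\tfrac12W(y)+O(\varepsilon),\qquad W(y)=\frac1{2\pi}\int_0^{2\pi}\!\!\int\rho|\partial_t|\rho\,dt\,d\theta . \tag{7}
$$

By reflection in $t$, the function $W$ is even. We now show that $W''(0)>0$ for $m=(6,2)$.

After a translation, the two-soliton formula reads

$$
\rho=\partial_t^2\log\big[\cosh4t+4\cosh(2t-h)-3\cos\theta\big],\qquad h=\tfrac32y .
$$

The function $\rho$ has period $i\pi$. Its poles in $0<\operatorname{Im}t<\pi$ are $t=(i\pi+z_k)/2$, where $z_1,\dots,z_4$ are the roots, with $|\operatorname{Im}z|<\pi$, of

$$
\cosh2z-4\cosh(z-h)=3\cos\theta=:2\mu^2-3 .
$$

The residue theorem gives

$$
\int\rho\,e^{i\xi t}dt=\frac{\pi\xi}{\sinh(\pi\xi/2)}\sum_ke^{i\xi z_k/2}.
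$$

The set of roots is invariant under conjugation. Plancherel's formula and the expansion $\sinh^{-2}(\pi\xi/2)=4\sum_{n\ge1}ne^{-\pi n\xi}$ for $\xi>0$ then yield

$$
\int\rho|\partial_t|\rho\,dt=\frac{24}{\pi^3}\sum_{j,k}\Gamma(z_j-z_k),\qquad
\Gamma(z)=\frac12\sum_{n\ne0}|n|\Big(n+\frac{iz}{2\pi}\Big)^{-4}. \tag{8}
$$

Define $a$ and $b$ by $\cosh a=1+\mu$ and $\cos b=1-\mu$. Implicit differentiation shows that, to second order in $h$, the roots are $\pm(a+a_2h^2/2)-h/\mu$ and $\pm i(b+b_2h^2/2)+h/\mu$, where

$$
a_2=\frac{\mu^2+\mu-1}{\mu^2\sinh a},\qquad b_2=\frac{1+\mu-\mu^2}{\mu^2\sin b}.
$$

Consequently $W''(0)=54\,\bar\Psi/\pi^3$. Here $\Psi(\mu)=T_1+T_2+T_3+T_4$ is the second $h$-derivative of the double sum at $h=0$, with

$$
T_1=4a_2\Gamma'(2a),\qquad T_2=4ib_2\Gamma'(2ib),
$$

$$
T_3=4\sum_\pm(a_2\pm ib_2)\Gamma'(a\pm ib),\qquad T_4=\frac{16}{\mu^2}\sum_\pm\Gamma''(a\pm ib).
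$$

**Lemma 2.** $1.25<\bar\Psi<2.5$.

*Proof.* The average involves strong cancellation. We therefore integrate the poles of $\Psi$ exactly and treat the remainder by a quadrature with an error bound.

*Poles.* Being symmetric in the roots, $\Psi$ is even in $\mu$. It is analytic until a root reaches $|\operatorname{Im}z|=\pi$, that is, off the cuts $\pm[2,\infty)$. It tends to zero at infinity, because $a_2,b_2=O(1/|\mu|)$ and the values of $\Gamma'$ and $\Gamma''$ stay bounded.

At $\mu=2$, every term is $O(|\mu-2|^{-1/2})$ except the $n=1$ term of $T_2$, which equals $4\pi^4b_2(\pi-b)^{-5}$. With $s=2-\mu$, we have $(\pi-b)^{-4}=1/(4s^2)-1/(12s)+O(1)$. Differentiating in $s$ and multiplying by $-\pi^4(1+\mu-\mu^2)/\mu^2$ gives the principal part. Its even extension is

$$
\Psi_0=\pi^4\sum_{s=2\pm\mu}\Big(-\frac1{8s^3}+\frac{13}{48s^2}+\frac{11}{96s}\Big).
$$

With $\mu=\sqrt3\cos\phi$, the $\phi$-average of $(z-\mu)^{-1}$ is $(z^2-3)^{-1/2}$. So $s^{-1},s^{-2},s^{-3}$ have averages $1,2,11/2$, and

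$$
\bar\Psi_0=-\pi^4/16=-6.088\ldots
$$

*Quadrature error.* Put $r=\Psi-\Psi_0$ and $D(s)=\operatorname{Im}\Psi(s+i0)$. Cauchy's formula, with $s=\sqrt3\cosh\chi$ and $e^{2\chi_0}=3$, gives

$$
r=\frac2\pi\int_2^\infty\frac{sD(s)\,ds}{s^2-\mu^2}
=\frac2\pi\int_{\chi_0}^\infty D\,\Big(1+2\sum_{n\ge1}e^{-2n\chi}\cos n\theta\Big)d\chi .
$$

The mean of $\cos n\theta$ over the two nodes $\theta=\pi/4,\,3\pi/4$ vanishes unless $4\mid n$, and is $(-1)^{n/4}$ in that case. The two-node mean of $r$ thus differs from $\bar r$ by at most $\frac4\pi\int_{\chi_0}^\infty|D|e^{-8\chi}d\chi$.

On the cut, $a$ is real and $\operatorname{Re}b=\pi$. Both $T_1$ and the $n=1$ term of $T_2$ are real there. The rest of $T_2$ is at most $(8\zeta(4)/\pi)|b_2|<2.8|b_2|$. On the lines $\operatorname{Im}z=\pm\pi$, termwise estimates give

$$
|\Gamma'|\le\pi^3/3<10.34,\qquad |\Gamma''|\le155\,\zeta(5)/\pi^2<16.3 .
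$$

For $s\ge2$ we also have

$$
|a_2|<0.442,\qquad |b_2|\le\tfrac12+\frac1{4\sqrt{2(s-2)}},\qquad s-2\ge\chi-\chi_0 .
$$

Therefore

$$
|D|\le86|b_2|+83|a_2|+131\le211+15.3\,(\chi-\chi_0)^{-1/2},
$$

and the quadrature error is at most

$$
\frac4{81\pi}\Big(\frac{211}8+15.3\sqrt{\frac\pi8}\Big)<0.57 .
$$

*Node values.* At the nodes, the series for $\Gamma'$ and $\Gamma''$ converge like $\sum n^{-5}$ once $n$ is paired with $-n$. Summing them gives the following values, each within $0.01$.

| $\theta$ | $\mu$ | $T_1$ | $T_2$ | $T_3$ | $T_4$ | $\Psi_0$ | $r$ |
|---|---|---|---|---|---|---|---|
| $\pi/4$ | 1.600206 | −0.59 | 11.00 | −8.10 | 17.21 | 7.30 | 12.22 |
| $3\pi/4$ | 0.662827 | −0.36 | 44.76 | 6.73 | −22.15 | 25.28 | 3.70 |

Hence $\bar\Psi$ lies within $0.6$ of $7.96-6.09=1.87$. ∎

The reduced mass of the pair is $3/2$. We define

$$
\Omega^2=\frac23\cdot\frac{W''(0)}2=\frac{18}{\pi^3}\,\bar\Psi , \tag{9}
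$$

so that $0.85<\Omega<1.21$ by Lemma 2.

## 5. Radiation from the bound pair

A direct Gronwall estimate allows $\delta\sim\varepsilon x$, which is too large for our purpose. We improve it by using dispersion. The relevant property is that the pair forces the radiation at the wavenumbers $\frac12+4n$, $n\in\mathbb Z$, none of which is zero.

**Lemma 3.** *Let $|\nu|\ge\frac12$ and $\sigma\le\frac14$. Suppose that $|B|\le1$ and $|B'|,|Y'|\le\sigma$ on $[0,L]$, with $Y$ real. Then*

$$
\Big|\int_0^L\frac{B(s)}{\sqrt s}\,e^{i(\nu s+Y(s)^2/2s)}ds\Big|\lesssim Z:=1+\sigma\sqrt L\log(2+L).
$$

*Proof.* Only $s\ge1$ matters. Let $f$ be the phase, $U=Y/s$ and $F=\nu-U^2/2$. Then

$$
f'=F+UY',\qquad U'=\frac{Y'-U}s,\qquad e^{if}=\frac{(e^{if})'-iUY'e^{if}}{iF}.
$$

The set $I=\{|F|\le|\nu|/2\}$ is empty if $\nu<0$. Otherwise $\nu\le U^2\le3\nu$ on $I$. Since $|U|'\le-|U|/2s$ whenever $|U|\ge\frac12$, the set $I$ is an interval $[s_0,s_1]$ with $s_1\le3s_0$. On it, $F'\ge\nu/(6s_0)$. The part of $I$ where $|F|\le s_0^{-1/2}$ has length $O(\sqrt{s_0})$ and contributes $O(1)$.

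On the remaining intervals we integrate by parts. The boundary terms are $O(1)$, and the new integrand is bounded by

$$
\frac{s^{-3/2}}{|F|}+\frac{s^{-1/2}|F'|}{F^2}+\frac{\sigma s^{-1/2}(1+|U|)}{|F|}.
$$

Outside $I$ we have $1+U^2\lesssim|F|$ and $|F'|\lesssim|F|/s$, which gives $O(1+\sigma\sqrt L)$. Inside $I$ we use $F$ as the variable of integration, which gives $O(Z)$. ∎

**Lemma 4.** *Suppose that on $[0,L]$ we have $Z\delta\le1$, and that $\sigma$ bounds $|m'|$, $|P'|$, $|y_j'|$, $|\theta_1'-\frac92|$ and $|\theta_2'-\frac12|$. Let $g$ be a localized profile, and let $B$ be real with $|B|\le1$ and $|B'|\le\sigma$. Then for $x\le L$*

$$
\varepsilon\Big|\int_0^xB\langle g,w\rangle\,ds\Big|\lesssim\delta(0)^2+\varepsilon^2xZ(1+\varepsilon x)+\varepsilon\int_0^x\delta^2ds . \tag{10}
$$

*Proof.* Define

$$
\varphi(s)=\int_s^xe^{i(s-s')\partial_t^2/2}\,B(s')\,g(p(s'))\,ds'
$$

and expand

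$$
g=\sum_ne^{i(\theta_2+n\theta)}g_n(m,P,y;\,t-y_2).
$$

By smoothness into $L^1$ and Sobolev embedding in the parameters, the suprema over $(m,P,y)$ of $g_n$ and of its parameter gradient are integrable in $t$. Their integrals decay rapidly in $n$.

Insert the Schrödinger kernel and fix $n$ and the co-moving variable $t'-y_2$. The $s'$-integral then has the form of Lemma 3, with $|\nu|=|\frac12+4n|$. The deviation of $\theta_2+n\theta$ from linear growth is absorbed in the amplitude, at the cost of a factor $1+|n|$. Integrating over the co-moving variable and summing over $n$, we obtain $\|\varphi(s)\|_\infty\lesssim Z$. Since $\partial_s\|\varphi\|_2^2=-2B\langle\varphi,g\rangle$, also $\|\varphi(s)\|_2^2\lesssim xZ$.

Duhamel's formula for $w$ in Eq. (5) gives

$$
\int_0^xB\langle g,w\rangle\,ds=\langle\varphi(0),w(0)\rangle+\int_0^x\big\langle\varphi,\ i|w|^2w+\varepsilon g_0+O_{L^2}(\varepsilon\delta)\big\rangle\,ds .
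$$

Up to a constant, the right-hand side is bounded by

$$
\sqrt{xZ}\,\delta(0)+Z\int_0^x\delta^3+\varepsilon xZ+\varepsilon\sqrt{xZ}\int_0^x\delta .
$$

Multiplying by $\varepsilon$ and applying the Cauchy–Schwarz and Young inequalities proves Eq. (10). ∎

## 6. Recurrence and suppression of the supercontinuum

We now prove part (a). The pulse $R\operatorname{sech}t$ has $m^0=(4R-2,4R-6)$ and $P=y=0$ [2]. In this section $W$ and $\Omega$ are evaluated at $m^0$, and $\Omega>0$ by continuity. Set

$$
\mathcal N=\varepsilon+\delta^2+|m-m^0|+|P|+\sqrt\varepsilon\,|y| ,
$$

so that $\mathcal N(0)\lesssim\varepsilon$. We work on an interval $[0,L]$, with $L\le\ell/\varepsilon$, on which $\mathcal N\le\varepsilon^{3/4}$. Lemma 4 applies there with $\sigma=C\sqrt\varepsilon$ and $Z\lesssim\ell^{3/2}$. Put

$$
E(x)=\varepsilon^2+\delta(0)^2+\varepsilon^2xZ(1+\varepsilon x)+\varepsilon\int_0^x\mathcal N\,ds .
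$$

**Radiation.** The function $\Lambda=m_1+m_2+h_0+\varepsilon\mathcal K$ is conserved by $X_{h_0+\varepsilon\mathcal K}$. Thus $\Lambda'=\varepsilon\langle g,w\rangle+O(\varepsilon\delta^2)$, and $|\Lambda(x)-\Lambda(0)|\lesssim E(x)$ by Lemma 4. Eq. (4) and the exact conservation laws give

$$
M(w)+H_0(w)=\text{const}-\Lambda-\varepsilon\big[K(q)-\mathcal K(p)\big].
$$

The left-hand side is comparable to $\delta^2$, and the bracket is $O(\delta)$. Hence

$$
\delta(x)^2\lesssim E(x). \tag{11}
$$

This argument avoids the loss of a derivative in Eq. (3).

**Averaging.** Let $\Delta(m,P)\approx4$ be the unperturbed rate of $\theta$. For a smooth function $f(m,P,y,\theta)$, let $f^\sharp$ be the zero-mean $\theta$-antiderivative of $(f-\bar f)/\Delta$. Along the solution, $(f^\sharp)'=f-\bar f+O(\mathcal N)$. The corrected variables

$$
\tilde m_j=m_j-\varepsilon(\partial_{\theta_j}\mathcal K)^\sharp,\qquad \tilde P_j=P_j+\varepsilon(\partial_{y_j}\mathcal K)^\sharp
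$$

therefore satisfy

$$
\tilde m_j'=\varepsilon\langle g,w\rangle+O(\varepsilon\mathcal N),\qquad
\tilde P_j'=-\varepsilon\,\partial_{y_j}\bar{\mathcal K}+\varepsilon\langle g,w\rangle+O(\varepsilon\mathcal N).
$$

The forces cancel in $\tilde P_1+\tilde P_2$. By Lemma 4, this sum and the $\tilde m_j$ change by $O(E)$.

For the separation, Eq. (5) gives

$$
y'=\frac{\tilde P_1}{m_1^0}-\frac{\tilde P_2}{m_2^0}+\varepsilon f+O(\mathcal N^2+\varepsilon\delta)
$$

with a smooth function $f(m,P,y,\theta)$. Define

$$
\tilde y=y-\varepsilon f^\sharp,\qquad v=\frac{\tilde P_1}{m_1^0}-\frac{\tilde P_2}{m_2^0}+\varepsilon\bar f(m^0,0,0).
$$

Because $W$ is even and $|y|^3\le\varepsilon^{-3/2}\mathcal N^3\le\mathcal N$, Eq. (7) gives $\partial_y\bar{\mathcal K}=\frac12W''(0)y+O(\mathcal N)$. We obtain

$$
\tilde y'=v+O(\sqrt\varepsilon\,\mathcal N),\qquad v'=-\varepsilon\Omega^2\tilde y+\varepsilon\langle g,w\rangle+O(\varepsilon\mathcal N). \tag{12}
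$$

For $\Xi=v+i\Omega\sqrt\varepsilon\,\tilde y$, this reads $\Xi'=i\Omega\sqrt\varepsilon\,\Xi+\varepsilon\langle g,w\rangle+O(\varepsilon\mathcal N)$. Lemma 4, with $B=\cos(\Omega\sqrt\varepsilon s)$ and $B=\sin(\Omega\sqrt\varepsilon s)$, yields

$$
\big|\Xi(x)-e^{i\Omega\sqrt\varepsilon x}\,\Xi(0)\big|\lesssim E(x). \tag{13}
$$

**Closing the estimate.** The bounds above control every term of $\mathcal N$:

$$
\mathcal N(x)\lesssim\varepsilon+E(x)\lesssim\varepsilon\ell^4+\varepsilon\int_0^x\mathcal N\,ds .
$$

Gronwall's inequality gives $\mathcal N\lesssim\varepsilon\ell^4e^{C\varepsilon x}$. Choose $c_\gamma\le1$ with $Cc_\gamma\le\gamma/2$. Then $\mathcal N\lesssim\varepsilon^{1-\gamma/2}\ell^4\ll\varepsilon^{3/4}$ for $x\le c_\gamma\ell/\varepsilon$. By continuity, the assumption $\mathcal N\le\varepsilon^{3/4}$ holds on this whole range.

Since $\|u-q\|_{H^1}\lesssim\varepsilon$, it follows that

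$$
\operatorname{dist}_{H^1}(u,\mathcal O)\lesssim\delta+|y|+\mathcal N+\sqrt\varepsilon\lesssim\varepsilon^{(1-\gamma)/2}\ell^4\ll\varepsilon^{1/2-\gamma}.
$$

Finally, $\theta'=4+O(\sqrt\varepsilon)$. In every interval of length 2, the phase $\theta$ therefore passes the value corresponding to $2\operatorname{sech}t$. This proves (a). ∎

Translations and phase rotations do not change $|\hat u|$. At each of these returns,

$$
\big\|(1+|\xi|)\big(|\hat u(x,\xi)|-|\hat u(0,\xi)|\big)\big\|_{L^2}\lesssim\varepsilon^{1/2-\gamma}.
$$

The spectral broadening caused by each focusing event is thus reversed, over a number of cycles of order $\varepsilon^{-1}\log(1/\varepsilon)$.

## 7. Onset and reversal of soliton fission

Let $u(0)=2\operatorname{sech}t$, so that $\delta(0),y(0)=O(\varepsilon)$ and $v(0)=\varepsilon V+O(\varepsilon^2)$ for some number $V$. By Eq. (12), $\varepsilon V$ is the mean of $y'$ over the first cycle, to first order in $\varepsilon$. The mean-flow term is invariant under reflection, so it has zero derivatives in $y_j$ and $P_j$ on $\mathcal O$. It does not affect $V$, and we need only the term $-\frac32\int\rho J$.

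We treat this term with a near-identity transformation of Kodama's type [14]. Define

$$
Q=\frac12\int t\,(|q_t|^2-\rho^2)\,dt,\qquad H_3=\int\big(\operatorname{Im}(\bar q_tq_{tt})-3\rho J\big)\,dt .
$$

The quantity $H_3$ is conserved by the NLSE and equals $\sum_jm_jv_j(v_j^2-\eta_j^2)$ on two-solitons. Along the NLSE flow,

$$
\{Q,H_0\}=Q'=\int\big(\tfrac12\operatorname{Im}(\bar q_tq_{tt})-\rho J\big)\,dt .
$$

Therefore $-\frac32\int\rho J=-3\{Q,H_0\}+\frac32H_3$. By the Jacobi identity, the variables $\hat p=p+3\varepsilon\{p,Q\}$ evolve to first order under $h_0+\frac32\varepsilon H_3$. This means

$$
\hat v_j'=0,\qquad \hat y_j'=\hat v_j-\tfrac32\varepsilon\eta_j^2 .
$$

The correction $\hat y-y$ is periodic at this order, so $\hat y$ and $y$ have the same drift.

The vector field of $Q$ is $i[t(\frac12q_{tt}+\rho q)+\frac12q_t]$. Write $\mathsf s=\operatorname{sech}t$ and $\mathsf t=\tanh t$. Up to a constant phase, $q(0)=2\mathsf s\,e^{-4i\varepsilon\mathsf t}$. The $\hat v_j$ are thus the velocities of $2\mathsf s+i\varepsilon\phi$, where

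$$
\phi=-11\,\mathsf{st}+3t(\mathsf s+6\mathsf s^3).
$$

Radiation contributes only quadratically to the momentum $\int J$ and to $H_3$. The first variations of these two quantities give

$$
6\hat v_1+2\hat v_2=4\varepsilon\int\mathsf{st}\,\phi\,dt=\frac{20}3\varepsilon,
$$

$$
54\hat v_1+2\hat v_2=\varepsilon\int\mathsf{st}\,(4+72\mathsf s^2)\,\phi\,dt=\frac{1468}{15}\varepsilon .
$$

Here we used $\int\mathsf s^2=2$, $\int\mathsf s^4=\frac43$ and $\int\mathsf s^6=\frac{16}{15}$. Hence $\hat v_1=\frac{19}{10}\varepsilon$, $\hat v_2=-\frac{71}{30}\varepsilon$, and

$$
V=\frac{64}{15}-\frac32(9-1)=-\frac{116}{15}.
$$

**Proof of (b).** For $x\le1/\varepsilon$, the estimates of Section 6 give $\mathcal N\lesssim\varepsilon\ell^3$ and $E\lesssim\varepsilon^2+\varepsilon^2\ell^3x$. Taking the imaginary part in Eq. (13) and dividing by $\Omega\sqrt\varepsilon$ gives the claim. ∎

**Proof of (c).** Without the mean flow, $\partial_y\bar{\mathcal K}=O(|P|+\varepsilon)$ for $|y|\le1$. We remove $\sqrt\varepsilon|y|$ from $\mathcal N$ and repeat Section 6 under the assumptions $|y|\le1$, $\mathcal N\le\varepsilon^{3/4}$ and $x\le1/\varepsilon$. Now $\sigma\lesssim\varepsilon^{3/4}$, so $Z\lesssim1$. We obtain $\mathcal N\lesssim\varepsilon$, $\delta^2\lesssim\varepsilon^2(1+x)$ and

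$$
v=\varepsilon V+O\big(\varepsilon^2(1+x)\big),\qquad \tilde y'=v+O(\varepsilon|y|+\varepsilon\delta+\varepsilon^2).
$$

Integration gives (c), and it keeps $|y|<1$ for $x\le c_0/\varepsilon$ if $c_0$ is small. ∎

For $x\ll\varepsilon^{-1/2}$, parts (b) and (c) agree to leading order: fission begins, with the larger soliton in front. At $x\approx\pi/(2\Omega\sqrt\varepsilon)$ the mean flow turns the solitons back. There $|y|$ is of order $\sqrt\varepsilon$. Since $y$ is a Lipschitz function of the field and vanishes on $\mathcal O$, the exponent $1/2$ in (a) cannot be increased.

## 8. Conclusion

A Galilean-transformed soliton with $c\alpha\approx0.735$ and small steepness follows the Satsuma–Yajima two-soliton in the MNLSE over a fetch $k'X$ of order $\alpha'^{-3}\log(1/\alpha')$. This exceeds the classical fission distance by an unbounded factor. The mechanism is an imbalance of energies. The mean flow creates a potential well of order $\varepsilon$, whereas the local terms supply a relative kinetic energy of order $\varepsilon^2$ only. Part (b) predicts a slow modulation of the breathing pattern with a wavelength proportional to $\alpha'^{-5/2}$.

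The theorem concerns the MNLSE rather than the Euler equations, and its smallness threshold for $\varepsilon$ is not explicit. The separation amplitude exceeds $6\sqrt\varepsilon$, so the estimates are not quantitative at the steepness values of [5], where fission remains possible. Orders $N\ge3$ are also left open. Their internal frequencies are resonant, which introduces further slow variables.

## Appendix. Existence of solutions

This is the standard local smoothing argument. On $0\le x\le x_0\le1$, with dyadic frequency components $q_\lambda$, $\lambda\ge1$, put

$$
\|q\|_s^2=\sum_\lambda\lambda^{2s}\Big(\|q_\lambda\|_{L^\infty_xL^2_t}^2+\lambda\|q_\lambda\|_{L^\infty_tL^2_x}^2+\lambda^{-3/2}\|q_\lambda\|_{L^2_tL^\infty_x}^2\Big).
$$

The linear smoothing and maximal estimates [15,16] bound this norm by the $H^s$ norm of the data plus a norm of the forcing $F$. That norm may be either $L^1_xH^s_t$ or $(\sum\lambda^{2s-1}\|F_\lambda\|^2_{L^1_tL^2_x})^{1/2}$.

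In $\rho q_t$ and $q|\partial_t|\rho$, we place the factor with the highest frequency $\lambda_1$ in $L^\infty_tL^2_x$ and the other two in $L^2_tL^\infty_x$. The derivative costs at most $C\lambda_1$, because its frequency-truncated kernel has an $L^1$ norm of that size. For $s\ge1$, these terms are therefore $O(\varepsilon\|q\|_1^2\|q\|_s)$. The terms without derivatives gain a factor $x_0$ in $L^1_xH^s_t$.

For small $\varepsilon$, contraction gives a solution on an interval that depends only on the $H^1$ bound, and higher regularity persists. Conservation of $M$ and $H_0+\varepsilon K$ bounds the $H^1$ norm uniformly, by the Gagliardo–Nirenberg inequality. The solution is therefore global.
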